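\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{On singular values of data matrices with arbitrary independent columns: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singular values of a $p\times n$ data matrix whose columns are independent and otherwise arbitrary. The expected resolvent of the sample covariance matrix is shown to lie within $C\kappa^{1/3}$ of the solution of a matrix fixed point equation, in normalized trace norm. Here $\kappa$ is a fourth moment of inner products of normalized columns and $C$ is an absolute constant. Nothing is assumed about moments, covariance matrices, quadratic forms or the ratio $p/n$, and the exponent $1/3$ is optimal. Conversely, for individually negligible columns and a limit with a logarithmic moment, the equation gives the correct limiting spectral distribution only if $\kappa\to0$. Neither side condition can be removed. We deduce a necessary and sufficient condition for the limit to be the one predicted by the covariance matrices. This is a sharp form of the theorem of Mei, Wang and Yao, and it needs no simultaneous diagonalizability. In particular, i.i.d.\ isotropic columns obey the Mar\v{c}enko--Pastur law if and only if $|x|^2/p\to1$ in probability and $p\,\P(|x^*x'|>\eps p)\to0$ for every $\eps>0$, where $x'$ is an independent copy of $x$. We give applications to mixtures and to linear codes.
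\end{abstract}

\noindent\emph{MSC2020:} 60B20, 62H10.\\
\emph{Keywords:} sample covariance matrix, singular value distribution, deterministic equivalent, incoherence, Mar\v{c}enko--Pastur law.

\section{Introduction}

Let $X_n=(x_1,\ldots,x_n)$ be a $p\times n$ data matrix with independent columns in $\mathbb R^p$ or $\C^p$, whose laws may depend on $n$. The squared singular values of $X_n/\sqrt n$ are the eigenvalues of
\begin{equation}
S_n=\frac1n\sum_{j=1}^n x_jx_j^*.
\end{equation}
We write $\mu_{S_n}$ for the empirical spectral distribution (ESD) of $S_n$. A weak limit of $\mu_{S_n}$ is called a limiting spectral distribution (LSD). Most known results concern the regime $p/n\to c\in(0,\infty)$ and rest on some version of the hypothesis
\begin{equation}\label{eq:QF}
n^{-1}\bigl(x_j^*A_jx_j-\tr A_j\Sigma_j\bigr)\to0\quad\text{for all matrices $A_j$ of bounded norm},
\end{equation}
where $\Sigma_j$ is, or approximates, $\E x_jx_j^*$. The following lines of work are closest to ours.

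\begin{enumerate}
\item[(a)] \emph{A common covariance matrix.} The Mar\v{c}enko--Pastur law \cite{MP} and its generalization \cite{Sil} describe the case $\Sigma_j\equiv\Sigma$. Bai and Zhou \cite{BZ} showed that \eqref{eq:QF} in mean square is sufficient.

\item[(b)] \emph{Simultaneously diagonalizable covariance matrices.} Mei, Wang and Yao \cite{MWY} allow different $\Sigma_j$. These must be bounded, share an eigenbasis, and have eigenvalues given by a link function. They obtain an LSD under an averaged mean square form of \eqref{eq:QF}.

\item[(c)] \emph{Non-commuting covariance matrices.} Deterministic equivalents for linear images of independent coordinates appear in \cite{WCDS,Yin}. Yaskov \cite{Y14,Y16} reduces columns satisfying \eqref{eq:QF} in probability to Gaussian ones. Louart \cite{Lou} treats arbitrary $\Sigma_j$, with error bounds in terms of moments of the forms in \eqref{eq:QF}.

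\item[(d)] \emph{Random radii and weights.} The matrix $\Sigma_j$ in \eqref{eq:QF} may be taken random \cite{Y14}. Scalar random factors are studied in \cite{EK,Xie,Pe}. Boedihardjo \cite{Bo} avoids \eqref{eq:QF}. He obtains a free compound Poisson limit from bounded fourth moments of the marginals, bounds on all moments of $|x_j|/\sqrt n$, and an isotropy condition on the matrices $\sum_j\E|x_j|^{2k}x_jx_j^*$.

\item[(e)] \emph{Converse results.} Condition \eqref{eq:QF} is not necessary, even for the Mar\v{c}enko--Pastur law \cite{Ad}. For i.i.d.\ isotropic columns, Yaskov \cite{Y16} proved that this law forces $|x|^2/p\to1$, and characterized it through quadratic forms in the random resolvent itself. He also showed that \eqref{eq:QF} is equivalent to the validity of the law for all projections of the data. Xie \cite{Xie} extended the last statement to random radii.
\end{enumerate}

Two questions are left open by these works.

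\medskip\noindent\emph{Question I. Arbitrary columns.} Which equation describes $\mu_{S_n}$ when neither moments nor \eqref{eq:QF} are available, and exactly when is it valid?

\medskip\noindent\emph{Question II. The covariance prediction.} Which condition on the laws of the columns is necessary and sufficient for the conclusions of (a)--(c)?

\medskip
We answer both. For Question I, the equation is \eqref{eq:Q} below, and its accuracy is governed by one number $\kappa_n$ that involves only pairs of columns. Theorem~\ref{thm:1} bounds the error by $C\kappa_n^{1/3}$ for every collection of independent vectors. Theorem~\ref{thm:2} is a converse, and together they give an equivalence of Lindeberg--Feller type. For Question II, Theorem~\ref{thm:3} shows that \eqref{eq:QF} should be replaced by $\kappa_n\to0$ and the concentration of a single one-parameter family of deterministic quadratic forms.

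We claim no novelty for the form of \eqref{eq:Q}. It belongs to the family of Girko's canonical equations \cite{Gi}, it describes an operator-valued free compound Poisson law \cite{Sp}, and it is a regularized version of Maronna's scatter equation \cite{Ma}. Theorem~\ref{thm:1} is in the spirit of the intrinsic freeness principle for Gaussian matrices \cite{BBvH}. Its proof adds columns one at a time while moving a barrier, an idea from \cite{BSS,SV}. The proof of Theorem~\ref{thm:2} uses an interpolation with a signed remainder, as in \cite{Gu}. Strict concavity was used to prove necessity in \cite{Y16}, and log-determinants were used for that purpose in \cite{Xie}.

Section~\ref{sec:main} states the results. Section~\ref{sec:rel} compares them with (a)--(e), and Section~\ref{sec:app} gives two applications. The main proofs are in the Appendix.

\section{Main Results}\label{sec:main}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean, operator and trace norms, and $\preceq$ for the order on Hermitian matrices. A prime denotes an independent copy of the whole array. The columns need not be centred. In limit statements $n\to\infty$ and $p/\log n\to\infty$; the latter is used only to obtain almost sure convergence.

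For a finite measure $\nu$ on the non-negative definite $p\times p$ matrices, put
\[
\Phi_\nu(Q)=\int\frac{B}{1+\tr BQ}\,\nu(dB).
\]

\begin{prop}\label{prop:ex}
For each $t>0$, the equation
\begin{equation}\label{eq:gen}
Q^{-1}=tI+\Phi_\nu(Q)
\end{equation}
has exactly one positive definite solution $Q_t$. There is a non-negative definite matrix-valued measure $\Omega$ on $[0,\infty)$, of total mass $I$, such that $Q_t=\int(\lambda+t)^{-1}\Omega(d\lambda)$. In particular $\mu_\nu=p^{-1}\tr\Omega$ is a probability measure.
\end{prop}

By analytic continuation, the Stieltjes transform of $\Omega$ solves \eqref{eq:gen} with $t=-z$ for all $z\in\C^+$. We use two choices of $\nu$. The sum of the laws of the matrices $x_jx_j^*/n$ gives
\begin{equation}\label{eq:Q}
Q_t^{-1}=tI+\sum_{j=1}^n\E\frac{x_jx_j^*}{n+x_j^*Q_tx_j},
\end{equation}
and we call the resulting measure $\mu_n^\circ$. For non-negative definite $\Sigma_j$, the choice $\nu=\sum_j\delta_{\Sigma_j/n}$ gives the covariance equation of \cite{WCDS,Lou},
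\begin{equation}\label{eq:R}
R_t^{-1}=tI+\sum_{j=1}^n\frac{\Sigma_j}{n+\tr\Sigma_jR_t},
\end{equation}
and we call the resulting measure $\mu_n^\Sigma$. With $Q_t$ from \eqref{eq:Q}, define
\begin{equation}
u_j=\frac{Q_t^{1/2}x_j}{\sqrt{n+x_j^*Q_tx_j}},\qquad
\kappa_n(t)=\frac1p\sum_{j,k=1}^n\E|u_j^*u_k'|^4,\qquad
\gamma_n(t)=\frac1p\sum_{j=1}^n\E|u_j^*u_j'|^2 .
\end{equation}

\begin{assm}[Incoherence]\label{as:1}
$\kappa_n(1)\to0$.
\end{assm}

We call the columns \emph{negligible} if $\gamma_n(1)\to0$.

\begin{rem}\label{rem:1}
The following facts are checked in Section~\ref{ssec:pre}. Neither condition depends on the choice $t=1$. Always $\gamma_n^3\le\kappa_n\le1$, so incoherent columns are negligible. Identically distributed columns are negligible, since then $\gamma_n\le1/n$. Finally,
\[
\kappa_n(1)\le \frac1{pn^4}\sum_{j,k}\E|x_j^*x_k'|^4,
\]
so Assumption~\ref{as:1} can often be verified without solving \eqref{eq:Q}.
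\end{rem}

\begin{thm}\label{thm:1}
There is an absolute constant $C$ such that, for all $n$ and $p$, all independent random vectors $x_1,\ldots,x_n$ in $\C^p$ and all $t>0$,
\begin{equation}\label{eq:main}
\frac tp\,\bigl\|\E(S_n+tI)^{-1}-Q_t\bigr\|_1\le C\,\kappa_n(t)^{1/3}.
\end{equation}
Under Assumption~\ref{as:1}, $\mu_{S_n}-\mu_n^\circ\to0$ vaguely with probability one.
\end{thm}

For the converse, let $\LL_t(\mu)=\int\log(1+\lambda/t)\,\mu(d\lambda)\in[0,\infty]$.

\begin{thm}\label{thm:2}
Let the columns be independent and negligible. Suppose that $\mu_{S_n}\to\mu$ weakly in probability and $\mu_n^\circ\to\mu^\circ$ weakly, for non-random probability measures $\mu$ and $\mu^\circ$. Then, for every $t>0$,
\begin{equation}\label{eq:gap}
\LL_t(\mu)+2^{-8}\limsup_{n\to\infty}\kappa_n(t)^3\le\LL_t(\mu^\circ).
\end{equation}
\end{thm}

The two theorems and Remark~\ref{rem:1} immediately give the answer to Question I.

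\begin{cor}\label{cor:LF}
Suppose that $\mu_n^\circ\to\mu$ weakly and $\int\log(1+\lambda)\,\mu(d\lambda)<\infty$. Then Assumption~\ref{as:1} holds if and only if the columns are negligible and $\mu_{S_n}\to\mu$ weakly with probability one.
\end{cor}

One might hope for a better exponent in \eqref{eq:main}, or for a converse with no side conditions. Both are impossible.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(1)] The right side of \eqref{eq:main} cannot be replaced by a function of $\kappa=\kappa_n(t)$ that is $o(\kappa^{1/3})$ as $\kappa\to0$.
\item[(2)] There are independent columns violating Assumption~\ref{as:1} such that $\mu_{S_n}$ and $\mu_n^\circ$ have the same weak limit $\mu$, and $\int\log(1+\lambda)\,d\mu<\infty$.
\item[(3)] For every $a\in(0,1)$ there are independent negligible columns violating Assumption~\ref{as:1} such that $\mu_{S_n}$ and $\mu_n^\circ$ have the same weak limit $\mu$, and $\int\log^a(1+\lambda)\,d\mu<\infty$.
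\end{enumerate}
\end{prop}

These examples have $n/p\to\infty$. We do not claim that the exponent $3$ in \eqref{eq:gap} is optimal.

We now turn to Question II. The next assumption imposes no relation between the matrices $\Sigma_j$.

\begin{assm}\label{as:2}
$p/n\to c\in(0,\infty)$, the columns have finite second moments, and the non-negative definite matrices $\Sigma_1,\ldots,\Sigma_n$ satisfy
\[
\max_j\tr\Sigma_j=O(n),\qquad \sum_j\|\Sigma_j\|=o(n^2),\qquad \sum_j\|\E x_jx_j^*-\Sigma_j\|_1=o(n^2).
\]
\end{assm}

\begin{thm}\label{thm:3}
Let the columns be independent and satisfy Assumption~\ref{as:2}. The L\'evy distance between $\mu_{S_n}$ and $\mu_n^\Sigma$ tends to zero almost surely if and only if Assumption~\ref{as:1} holds and
\begin{equation}\label{eq:C1}
\frac1{n^2}\sum_{j=1}^n\E\bigl|x_j^*R_tx_j-\tr\Sigma_jR_t\bigr|\to0\qquad\text{for every }t>0.
\end{equation}
If $\Sigma_j=\E x_jx_j^*$ and $\max_j\|\Sigma_j\|=O(1)$, then Assumption~\ref{as:1} may be replaced in this statement by
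\begin{equation}\label{eq:C2}
\frac1n\sum_{j\ne k}\P\bigl(|x_j^*x_k|>\eps n\bigr)\to0\qquad\text{for every }\eps>0.
\end{equation}
\end{thm}

\section{Relation to the existing works}\label{sec:rel}

\subsection{A common covariance matrix}

\begin{cor}\label{cor:MP}
Let $p/n\to c\in(0,\infty)$. Suppose that $\E x_jx_j^*=\Sigma$ for all $j$, that $\|\Sigma\|\le K$, and that the ESD of $\Sigma$ converges to $H$. Then $\mu_{S_n}$ converges almost surely to the generalized Mar\v{c}enko--Pastur law with parameters $(c,H)$ if and only if \eqref{eq:C2} holds and
\begin{equation}\label{eq:pow}
\frac1{n^2}\sum_j\E\bigl|x_j^*\Sigma^kx_j-\tr\Sigma^{k+1}\bigr|\to0,\qquad k=0,1,2,\ldots
\end{equation}
In particular, i.i.d.\ copies of a vector $x$ with $\E xx^*=I$ obey the Mar\v{c}enko--Pastur law if and only if
\[
|x|^2/p\to1\ \text{in probability},\qquad p\,\P(|x^*x'|>\eps p)\to0\ \text{for every }\eps>0.
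\]
\end{cor}

\begin{proof}
Here $R_t=(tI+\beta_n(t)\Sigma)^{-1}$, where $\beta_n(t)=(1+\tr\Sigma R_t/n)^{-1}$ lies between $(1+Kp/(nt))^{-1}$ and $1$. Thus $\mu_n^\Sigma$ is the generalized Mar\v{c}enko--Pastur law for the ratio $p/n$ and the ESD of $\Sigma$, and it converges to the law with parameters $(c,H)$. It remains to show that \eqref{eq:C1} and \eqref{eq:pow} are equivalent.

Passing to subsequences, we may assume that $\beta_n(t)\to\beta(t)$ on any given countable set of values of $t$. The functions $f\in C[0,K]$ with
\[
\sum_j\E|x_j^*f(\Sigma)x_j-\tr\Sigma f(\Sigma)|=o(n^2)
\]
form a closed subspace, because the left side is at most $2Knp\|f\|_\infty$. Condition \eqref{eq:pow} says that this subspace contains the polynomials. Condition \eqref{eq:C1} at $t$ says that it contains $(t+\beta(t)\lambda)^{-1}$. For $t=1,2,\ldots$, these functions also span a dense subspace: a measure annihilating them has a Cauchy transform whose zeros accumulate at infinity, and so it vanishes. Hence each condition makes the subspace all of $C[0,K]$.

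For the last statement, $|x|^2/p$ is non-negative with mean one. Its convergence to $1$ in probability is therefore equivalent to convergence in $L^1$.
\end{proof}

The necessity of $|x|^2/p\to1$ is due to Yaskov \cite{Y16}. Corollary~\ref{cor:MP} identifies exactly what must be added to it.

\subsection{Simultaneously diagonalizable covariance matrices}

Let $p/n\to c\in(0,\infty)$, and let $\Sigma_j=U^*\operatorname{diag}\{f(a_l,b_j):l\le p\}U$. Here $U$ is unitary, $f\ge0$ is bounded and continuous, and the empirical laws of $(a_l)$ and $(b_j)$ converge to $G$ and $H$. Theorem 2.1 of \cite{MWY} assumes centred columns with finite fourth moments such that
\begin{equation}\label{eq:MWY}
\sum_j\E|x_j^*B_jx_j-\tr B_j\Sigma_j|^2=o(n^3)\quad\text{for all uniformly bounded }B_j.
\end{equation}
Its conclusion is that $\mu_{S_n}\to\mu$ almost surely, where $\mu$ has Stieltjes transform
\[
m(z)=-\frac1z\int\frac{dG(a)}{1+K(a,z)},\qquad
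K(a,z)=\int\frac{f(a,b)\,dH(b)}{-z+c\int\frac{f(a',b)}{1+K(a',z)}\,dG(a')}.
\]
Taking $B_j=\operatorname{sign}(\E x_jx_j^*-\Sigma_j)$ shows that \eqref{eq:MWY} implies Assumption~\ref{as:2}.

Gaussian columns with covariances $\Sigma_j$ satisfy \eqref{eq:MWY} and \eqref{eq:C1}. They also satisfy \eqref{eq:C2}, since $\E|x_j^*x_k|^4=O(n^2)$ for $j\ne k$. Applying both theorems to them shows that $\mu_n^\Sigma\to\mu$. Consequently, under Assumption~\ref{as:2}, \emph{the conclusion of \cite{MWY} holds if and only if the columns are incoherent and satisfy \eqref{eq:C1}}. The matrices $R_t$ in \eqref{eq:C1} are diagonal in the common eigenbasis and do not depend on $j$.

These conditions are strictly weaker than \eqref{eq:MWY}. The vector of \cite{Ad}, equal to $\sqrt2(g,0)$ or $\sqrt2(0,g)$ with equal probabilities for a standard Gaussian $g\in\mathbb R^{p/2}$, satisfies them and violates \eqref{eq:QF}.

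\subsection{Non-commuting covariance matrices}

Within Assumption~\ref{as:2}, every sufficient condition for the covariance prediction, including those of \cite{WCDS,Yin,Lou}, must imply the conditions of Theorem~\ref{thm:3}. When the columns are incoherent but \eqref{eq:C1} fails, the prediction \eqref{eq:R} is wrong and \eqref{eq:Q} gives the correct one. On the other hand, \eqref{eq:main} is a worst-case bound at negative spectral parameters. It does not replace the faster rates that \cite{Lou} obtains for well-concentrated columns.

\section{Applications}\label{sec:app}

\subsection{Mixtures and data-dependent weights}

\begin{thm}\label{thm:mix}
Let $p/n\to c\in(0,\infty)$ and $x_j=w_jz_j$, where the pairs $(w_j,z_j)\in\C\times\C^p$ are independent and $w_j$ may depend on $z_j$ in any way. Suppose that the variables $w_j$ and $|z_j|/\sqrt n$ are tight, uniformly in $j$ and $n$, and that
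\begin{equation}\label{eq:marg}
n\max_j\sup_{|v|=1}\P\bigl(|v^*z_j|>\eps\sqrt n\bigr)\to0\qquad\text{for every }\eps>0.
\end{equation}
Then the L\'evy distance between $\mu_{S_n}$ and $\mu_n^\circ$ tends to zero almost surely.
\end{thm}

\begin{proof}
Take $t=1$, and call a column good if $|w_j|\le L$ and $|z_j|\le L\sqrt n$. By \eqref{eq:Q}, $\sum_k\E u_ku_k^*\preceq I$. So the pairs containing a bad column contribute at most $2\sum_j\P(j\text{ is bad})$ to $p\kappa_n$. For the same reason, the pairs with $|u_j^*u_k'|\le\eps$ contribute at most $\eps^2p$.

For two good columns, $|u_j^*u_k'|\le L^3|v^*z_k'|/\sqrt n$, where $v$ is a unit vector parallel to $Q_1z_j$. By \eqref{eq:marg}, the remaining pairs contribute $o(n)$. Letting $L\to\infty$ and $\eps\to0$ proves Assumption~\ref{as:1}.

Finally, \eqref{eq:om} gives $p\int\frac{\lambda}{\lambda+T}\,d\mu_n^\circ\le\sum_j\E\min\{1,|x_j|^2/(nT)\}$. Hence $(\mu_n^\circ)$ is tight, and Theorem~\ref{thm:1} completes the proof.
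\end{proof}

The conditions on $z_j$ hold whenever the variables $|v^*z_j|^2$, $|v|=1$, are uniformly integrable. This removes the higher moments and the isotropy required in \cite{Bo}, and it allows the weights of \cite{Pe}.

The theorem also covers the mixtures $z=\Sigma_\iota^{1/2}g$, where $g$ has i.i.d.\ standardized entries with bounded fourth moment, $\iota$ is an independent label and $\|\Sigma_\iota\|\le K$. In contrast to \cite[Section 4.3]{MWY}, the component covariances need not commute, and the label may have any distribution.

\subsection{Tight frames and linear codes}

\begin{thm}
Let $p/n\to c\in(0,\infty)$, and let the columns be i.i.d.\ copies of $x$.
\begin{enumerate}
\item[(1)] If $\E xx^*=I$ and $|x|^2=p$, the Mar\v{c}enko--Pastur law holds if and only if $\E|x^*x'|^4=o(p^3)$.
\item[(2)] Let $x=((-1)^{c_l})_{l\le p}$, where $(c_l)$ is uniform on a binary linear code of dual distance at least $3$. The Mar\v{c}enko--Pastur law holds if and only if the number $A_4$ of dual codewords of weight four is $o(p^3)$.
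\end{enumerate}
\end{thm}

\begin{proof}
The variable $W=|x^*x'|/p$ satisfies $W\le1$ and $p\E W^2=1$. Hence
\[
\eps^4p\,\P(W>\eps)\le p\E W^4\le\eps^2+p\,\P(W>\eps),
\]
and (1) follows from Corollary~\ref{cor:MP}. In (2), $x$ is isotropic, and $\E|x^*x'|^4$ counts the quadruples of coordinate vectors whose sum lies in the dual code. There are $3p^2-2p+24A_4$ of them.
\end{proof}

The sufficient condition of \cite{XX}, dual distance at least $5$, requires $A_4=0$.

\appendix
\section{Proof of Theorems}

Throughout, $y_j=x_j/\sqrt n$ and $S=S_n=\sum_jy_jy_j^*$. The symbol $\lesssim$ hides an absolute constant.

\subsection{Proof of Proposition \ref{prop:ex} and preliminary facts}\label{ssec:pre}

\begin{lem}\label{lem:stab}
Let $Q\succ0$ solve \eqref{eq:gen}, and let $R\succ0$ be arbitrary. There is a Hermitian $A$ with $-R\preceq A\preceq R$ and
\[
t\|R-Q\|_1\le\tr A\bigl(tI+\Phi_\nu(R)-R^{-1}\bigr).
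\]
\end{lem}

\begin{proof}
Let $P=Q^{-1/2}RQ^{-1/2}$. Let $\Pi_+$ be its spectral projection on $[1,\infty)$, and let $\Pi_-=I-\Pi_+$. Put $R_\pm=Q^{1/2}P\Pi_\pm Q^{1/2}$ and $Q_\pm=Q^{1/2}\Pi_\pm Q^{1/2}$. Then
\[
R=R_++R_-,\qquad Q=Q_++Q_-,\qquad R_+\succeq Q_+\succeq0,\qquad Q_-\succeq R_-\succeq0.
\]
Take $A=R_+-R_-$ and $A_0=Q_+-Q_-$. On $[0,\infty)^2$, the function $(a-b)/(1+a+b)$ increases in $a$ and decreases in $b$. Therefore $\tr A\Phi_\nu(R)\ge\tr A_0\Phi_\nu(Q)$. Also
\[
\tr AR^{-1}=\tr(\Pi_+-\Pi_-)=\tr A_0Q^{-1}=t\tr A_0+\tr A_0\Phi_\nu(Q).
\]
So the right side of the claim is at least $t\tr(R_+-Q_+)+t\tr(Q_--R_-)\ge t\|R-Q\|_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Uniqueness follows from Lemma~\ref{lem:stab}.

Let $\mathcal S$ be the class of analytic matrix functions on $\C\setminus[0,\infty)$ such that $\operatorname{Im}Q(z)\succ0$ on $\C^+$ and $0\prec Q(-t)\preceq I/t$ for $t>0$. By the Nevanlinna representation, each is the Stieltjes transform of a matrix measure on $[0,\infty)$ of mass at most $I$. Near any point of the domain, one of $\operatorname{Re}Q$, $\pm\operatorname{Im}Q$ is positive definite. So the integrand in $\Phi_\nu(Q(z))$ is locally bounded uniformly in $B$, and $\Phi_\nu(Q(z))$ is analytic. Its imaginary part is $\preceq0$ on $\C^+$. Hence the map $Q\mapsto(\Phi_\nu(Q)-zI)^{-1}$ preserves $\mathcal S$.

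Iterate this map starting from $-I/z$. At $z=-t$ the map is order preserving, so the iterates decrease. By dominated convergence, $\eta(tI+\Phi_\nu(\eta I))\preceq I$ for small $\eta>0$, so the iterates stay above $\eta I$. Their limit $Q_t$ solves \eqref{eq:gen}. By Helly's theorem it has the stated representation, with $\Omega$ of mass at most $I$. Multiplying \eqref{eq:gen} by $Q_t$ and taking traces gives
\begin{equation}\label{eq:om}
\omega_t:=p-t\tr Q_t=\int\frac{\tr BQ_t}{1+\tr BQ_t}\,\nu(dB).
\end{equation}
This tends to $0$ as $t\to\infty$, so the mass of $\Omega$ is $I$.
\end{proof}

The representation shows that $\omega_t=p\int\frac{\lambda}{\lambda+t}\,d\mu_\nu$, and that
\begin{equation}\label{eq:mono}
Q_T\preceq Q_t,\qquad tQ_t\preceq TQ_T\preceq I\qquad(t\le T).
\end{equation}

\begin{lem}\label{lem:log}
For $t\le T$,
\begin{equation}\label{eq:log}
p\int\log\frac{1+\lambda/t}{1+\lambda/T}\,d\mu_\nu
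=\int\log\frac{1+\tr BQ_t}{1+\tr BQ_T}\,d\nu+\log\frac{\det(TQ_T)}{\det(tQ_t)}+\omega_T-\omega_t .
\end{equation}
If $\int\tr B\,d\nu<\infty$, then $p\int\lambda\,d\mu_\nu\le\int\tr B\,d\nu$ and
\begin{equation}\label{eq:var}
p\,\LL_t(\mu_\nu)=\min_{R\succ0}\Bigl\{\int\log(1+\tr BR)\,d\nu+t\tr R-\log\det(tR)-p\Bigr\},
\end{equation}
with the minimum attained at $Q_t$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:log} vanish at $T=t$. By \eqref{eq:gen}, both have derivative $\omega_T/T$ in $T$. The moment bound follows by letting $T\to\infty$ in $T\omega_T\le\int\tr B\,d\nu$.

Letting $T\to\infty$ in \eqref{eq:log} shows that the expression in braces equals $p\LL_t(\mu_\nu)$ at $R=Q_t$. Along $R=Q_t^{1/2}e^{sH}Q_t^{1/2}$, with $H$ Hermitian, this expression is convex in $s$, since the logarithm of a sum of exponentials is convex. Its derivative at $s=0$ vanishes by \eqref{eq:gen}. Every $R\succ0$ lies on such a curve.
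\end{proof}

Now let $Q_t$ solve \eqref{eq:Q}. Write $\kappa=\kappa_n(t)$ and $C_j=\E u_ju_j^*$. Then $|u_j|<1$ and
\begin{equation}\label{eq:iso}
tQ_t+\sum_jC_j=I .
\end{equation}
Hence $\sum_j\tr C_j\le p$ and $\sum_{j,k}\E|u_j^*u_k'|^2\le p$. In particular $\kappa\le1$. Since $\tr C_j^2=\E|u_j^*u_j'|^2$, the inequalities of Jensen and H\"older give
\begin{equation}\label{eq:Cq}
\sum_j\tr C_j^4\le\sum_j(\tr C_j^2)^2\le p\kappa,\qquad
\sum_j\tr C_j^3\le p\kappa^{2/3},\qquad
p\gamma_n(t)=\sum_j\tr C_j^2\le p\kappa^{1/3}.
\end{equation}
For identically distributed columns, $C_j\preceq I/n$, so $\gamma_n\le1/n$.

For a set $J$ of indices, put $\TT_J=\sum_{j\in J}\E(u_ju_j^*)^{\otimes2}$. For deterministic $G\succeq0$,
\begin{equation}\label{eq:ten}
\begin{gathered}
\sum_{j\in J,\,k\in K}\E|u_j^*Gu_k'|^4=\tr\bigl(G^{\otimes2}\TT_JG^{\otimes2}\TT_K\bigr),\\
\tr\bigl[(G^{\otimes2}\TT_J)^2\bigr]\le\tr\bigl[(G^2\otimes G^2)\TT_J^2\bigr]\le\|G\|^3\tr\bigl[(G\otimes I)\TT_J^2\bigr].
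\end{gathered}
\end{equation}
These relations hold for any random vectors in place of the $u_j$. They show that applying a common contraction, or multiplying by random scalars of modulus at most one, cannot increase $\sum_{j,k}\E|u_j^*u_k'|^4$. The same is true of $\sum_j\E|u_j^*u_j'|^2$. Together with \eqref{eq:mono}, this proves the remaining claims of Remark~\ref{rem:1}.

\subsection{Proof of Theorem \ref{thm:1}}

Fix $t$. In Steps (a)--(e) we replace $y_j$ by $Q_t^{1/2}y_j$, change $S$ accordingly, and put $M=tQ_t$. Then $y_jy_j^*=u_ju_j^*/(1-|u_j|^2)$ and $M+\sum_jC_j=I$. Inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
\bigl\|M^{1/2}\bigl(\E(M+S)^{-1}-I\bigr)M^{1/2}\bigr\|_1\lesssim p\kappa^{1/3}.
\end{equation}
The Sherman--Morrison formula reads
\begin{equation}\label{eq:SM}
(G^{-1}+y_jy_j^*)^{-1}=G-\frac{Gu_ju_j^*G}{1+u_j^*(G-I)u_j}.
\end{equation}
If $\kappa=0$, all columns vanish and there is nothing to prove. Otherwise choose the integer $L\ge1$ with $\kappa^{-1/3}<2^L\le2\kappa^{-1/3}$.

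We pass from $I$ to $M+S$ by exchanging each $C_j$ for $y_jy_j^*$. At each step we subtract slightly less than $C_j$, so that the inverse is a supermartingale. We then bound the cost of these corrections.

\medskip\noindent(a) \emph{A random order.} Give the indices i.i.d.\ levels $\ell_j\in\{1,\ldots,L\}$, independent of the columns, with $\P(\ell_j\ge i)=2^{1-i}$ for $i\le L$. Order the indices by increasing level, and uniformly at random within each level. Write $j\lhd k$ if $j$ precedes $k$. Let $\OO$ be the $\sigma$-field generated by the levels and the order. Put
\[
M_i=M+\sum_{j:\,\ell_j>i}C_j,\qquad \Delta=\sum_{i=1}^L\bigl(2^{-i-1}I-M_i\bigr)^+,
\]
so that $\Delta+M_i\succeq2^{-i-1}I$ for every $i$. We claim that
\begin{equation}\label{eq:Delta}
\E\tr\Delta\lesssim p\kappa^{1/3}.
\end{equation}

The term $i=L$ has trace at most $2^{-L}p$. For $i<L$ we have $M_i\succeq2^{-i}I+W_i$, where $W_i=\sum_j(\one_{\ell_j>i}-2^{-i})C_j$. So the $i$th term has trace at most $2^{3(i+1)}\tr W_i^4$. With $V=\sum_jC_j^2$, expanding the fourth power gives
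\[
\E\tr W_i^4\le2^{-i}\sum_j\tr C_j^4+3\cdot2^{-2i}\tr V^2.
\]
By Cauchy--Schwarz and $\sum_jC_j\preceq I$,
\[
\tr V^2=\sum_j\tr\bigl(C_j^{3/2}\,C_j^{1/2}V\bigr)\le\Bigl(\sum_j\tr C_j^3\Bigr)^{1/2}(\tr V^2)^{1/2}.
\]
Thus $\tr V^2\le p\kappa^{2/3}$ by \eqref{eq:Cq}. It follows that $\E\tr\Delta\lesssim p(2^{-L}+2^{2L}\kappa+2^L\kappa^{2/3})$, which is \eqref{eq:Delta}.

\medskip\noindent(b) \emph{The supermartingale.} Start from $I+\Delta$ and process the columns in the chosen order. Let $H_j$ and $H_{j+}$ be the current matrix just before and just after column $j$ is processed, and let $G_j$ and $G_{j+}$ be their inverses. Let $\E_j$ denote integration over $u_j$ alone. Define
\[
\xi_j=u_j^*(G_j-I)u_j,\qquad \zeta_j=\xi_j^++2u_j^*G_jC_jG_ju_j,\qquad \Gamma_j=G_j^{1/2}C_jG_j^{1/2},
\]
and, with $\chi_j=\one\{\|\Gamma_j\|\le1/2\}$,
\[
\widetilde C_j=\chi_j\,\E_j\frac{u_ju_j^*}{1+\zeta_j},\qquad H_{j+}=H_j-\widetilde C_j+y_jy_j^* .
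\]
Since $0\preceq\widetilde C_j\preceq C_j$, induction gives
\begin{equation}\label{eq:norm}
H_j\succeq H_j-\widetilde C_j\succeq\Delta+M+\sum_{k:\,j\lhd k}C_k\succeq2^{-\ell_j-1}I .
\end{equation}
Let $\widetilde G_j=(H_j-\widetilde C_j)^{-1}$. Because $x/(1-x)\le2x$ on $[0,1/2]$,
\begin{equation}\label{eq:B}
\widetilde G_j-G_j=G_j^{1/2}B_jG_j^{1/2}\quad\text{with}\quad0\preceq B_j\preceq2\chi_j\Gamma_j .
\end{equation}
In particular $u_j^*(\widetilde G_j-I)u_j\le\zeta_j$. Put $v_j=\chi_j\widetilde G_ju_j/\sqrt{1+\zeta_j}$. By \eqref{eq:SM}, $G_{j+}\preceq\widetilde G_j-v_jv_j^*$. By the resolvent identity, $\widetilde G_j-G_j\preceq\widetilde G_j\widetilde C_j\widetilde G_j=\E_jv_jv_j^*$. Therefore
\begin{equation}\label{eq:super}
G_{j+}\preceq G_j+\E_jv_jv_j^*-v_jv_j^* .
\end{equation}
So, given $\OO$, the successive inverses form a supermartingale for the order $\preceq$, and $\E[G_j\mid\OO]\preceq I$. The Lieb--Thirring inequality $\tr\Gamma_j^q\le\tr(G_j^qC_j^q)$ and \eqref{eq:norm} now give
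\begin{equation}\label{eq:Gq}
\E[\tr\Gamma_j^q\mid\OO]\le2^{(q-1)(\ell_j+1)}\tr C_j^q,\qquad q=2,3.
\end{equation}

\medskip\noindent(c) \emph{The positive parts $\xi_j^+$ are small.} Let $\eta_i=2^{3(i-L)/2}\le1$ and $\phi_i(x)=(x^+)^2/(\eta_i+x^+)$. Then
\[
0\le\phi_i'\le1,\qquad0\le\phi_i''\le2/\eta_i,\qquad\phi_{i+1}\le\phi_i,\qquad x^+\le\phi_i(x)+\eta_i.
\]
We claim that
\begin{equation}\label{eq:xi}
\sum_k\E\phi_{\ell_k}(\xi_k)\lesssim p\kappa^{1/3}.
\end{equation}

Suppose that $0\le Z\le Z_1+Z_2$ with $Z_1,Z_2\ge0$, and put $Z_0=\min(Z,Z_1)$. Then $\E Z-Z\le\E Z_0-Z_0+\E Z_2$. By Taylor's formula,
\[
\E\phi_i(x+\E Z-Z)\le\phi_i(x)+\eta_i^{-1}\E Z_1^2+\E Z_2 .
\]
Condition on $\OO$ and $u_k$, and follow $u_k^*(G_j-I)u_k$ along the indices $j\lhd k$. This quantity starts at a non-positive value and ends at $\xi_k$. At each step apply \eqref{eq:super} and the last display, with
\[
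Z=|u_k^*v_j|^2,\qquad Z_1=2|u_k^*G_ju_j|^2,\qquad Z_2=2|u_k^*(\widetilde G_j-G_j)u_j|^2.
\]
Summing over $k$ gives
\begin{equation}\label{eq:two}
\sum_k\E\phi_{\ell_k}(\xi_k)\le4\,\E\sum_{j\lhd k}\eta_{\ell_j}^{-1}|u_k^*G_ju_j|^4+2\,\E\sum_{j\lhd k}|u_k^*(\widetilde G_j-G_j)u_j|^2 .
\end{equation}

By \eqref{eq:norm}, $\sum_{k:\,j\lhd k}C_k\preceq G_j^{-1}$. So by \eqref{eq:B}, H\"older's inequality, \eqref{eq:Gq} and \eqref{eq:Cq}, the second expectation in \eqref{eq:two} is at most
\[
\sum_j\E\tr(\Gamma_jB_j^2)\le4\sum_j\E\tr\Gamma_j^3\lesssim2^Lp\kappa^{2/3}\lesssim p\kappa^{1/3}.
\]

For the first expectation, condition on the levels. Suppose that level $i$ has $N\ge1$ members, and let $K=\{k:\ell_k\ge i\}$. Consider the moment when $r$ members of this level remain. Call their set $J$, and call the current inverse $G$. Given the past, the next index is uniform on $J$, and the unprocessed columns have their original laws. By \eqref{eq:ten}, this step contributes at most $r^{-1}\E\tr(G^{\otimes2}\TT_JG^{\otimes2}\TT_K)$ to $\E\sum_{j\lhd k}|u_k^*G_ju_j|^4$.

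Now use Cauchy--Schwarz and \eqref{eq:ten}, together with $\|G\|\le2^{i+1}$ and $\E[G\mid\OO]\preceq I$. The contribution is at most
\[
\frac{2^{3(i+1)}}r\,(\E\tr\TT_J^2)^{1/2}(\tr\TT_K^2)^{1/2}\le\frac{2^{3(i+1)}}{\sqrt{rN}}\,\tr\TT_K^2 .
\]
The last inequality holds because $\tr\TT_J^2$ is a sum of non-negative terms indexed by pairs, and each pair lies in $J$ with probability at most $r/N$. For the same reason, averaging over the levels gives $\E\tr\TT_K^2\le2^{1-i}p\kappa$. Since $\sum_{r\le N}(rN)^{-1/2}\le2$, the first expectation in \eqref{eq:two} is
\[
\lesssim\sum_{i\le L}\eta_i^{-1}2^{2i}p\kappa\lesssim2^{2L}p\kappa\lesssim p\kappa^{1/3}.
\]
This proves \eqref{eq:xi}.

\medskip\noindent(d) \emph{The second-order terms.} Let $d_j=\min\{\tr\Gamma_j,\tr\Gamma_j^2\}$. We claim that
\begin{equation}\label{eq:d}
\sum_j\E d_j\lesssim p\kappa^{1/3}.
\end{equation}
Note that $\tr\Gamma_j=\tr C_j+x$ with $x=\E_j\xi_j$. If $\tr\Gamma_j>2\tr C_j$, then $\tr\Gamma_j<2x$, and by Jensen's inequality
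\[
d_j\le\min\{2x,4x^2\}\le\frac{6x^2}{1+x}\le6\,\E_j\phi_{\ell_j}(\xi_j).
\]
This part is covered by \eqref{eq:xi}. Otherwise $d_j\le\min\{4(\tr C_j)^2,\tr\Gamma_j^2\}$. By \eqref{eq:Gq} and $\min(a,b)\le a^{1/3}b^{2/3}$, the expectation of this minimum is at most
\[
\sum_i\min\{2^{3-i}(\tr C_j)^2,\,4\tr C_j^2\}\lesssim(\tr C_j)^{2/3}(\tr C_j^2)^{2/3}.
\]
H\"older's inequality and \eqref{eq:Cq} finish the proof of \eqref{eq:d}.

\medskip\noindent(e) \emph{Comparison with the resolvent.} The final matrix is $M+S+Y$, where $Y=\Delta+\sum_j(C_j-\widetilde C_j)\succeq0$. Call its inverse $\widehat G$. By the supermartingale property,
\[
\E\tr Y\widehat G\le\E\tr\Delta+\sum_j\E\tr(C_j-\widetilde C_j)G_j.
\]
Put $g_j=u_j^*G_ju_j=|u_j|^2+\xi_j\le1+\xi_j^+$. If $\chi_j=1$, then $\tr(C_j-\widetilde C_j)G_j=\E_j[g_j\zeta_j/(1+\zeta_j)]$ and $\E_ju_j^*G_jC_jG_ju_j=\tr\Gamma_j^2=d_j$. If $\chi_j=0$, then the trace equals $\E_jg_j$, and $4d_j\ge1$. In both cases
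\[
\tr(C_j-\widetilde C_j)G_j\le\E_j\frac{g_j\xi_j^+}{1+\xi_j^+}+4d_j\le\eta_{\ell_j}\tr C_j+2\,\E_j\phi_{\ell_j}(\xi_j)+4d_j .
\]
Since $\E\eta_{\ell_j}\lesssim2^{-L}$, the bounds \eqref{eq:Delta}, \eqref{eq:xi} and \eqref{eq:d} yield
\begin{equation}\label{eq:Y}
\E\tr Y\widehat G\lesssim p\kappa^{1/3}.
\end{equation}

Both $(M+S)^{-1}-\widehat G$ and $I-\E\widehat G$ are non-negative definite. So the left side of \eqref{eq:goal} is at most
\[
\E\tr M\bigl((M+S)^{-1}-\widehat G\bigr)+\tr M(I-\E\widehat G).
\]
Replacing the factor $M$ by $M+S$ bounds the first term by $\E\tr Y\widehat G$. For the second, the identities $\tr(M+S+Y)\widehat G=p=\tr M+\sum_j\tr C_j$ give
\[
\tr M(I-\E\widehat G)=\E\tr Y\widehat G+\sum_j\bigl(\E y_j^*\widehat Gy_j-\tr C_j\bigr).
\]
Let $\tilde\xi_j=u_j^*(\widetilde G_j-I)u_j$. By the supermartingale property and \eqref{eq:SM},
\[
\E y_j^*\widehat Gy_j\le\E y_j^*G_{j+}y_j=\E\frac{|u_j|^2+\tilde\xi_j}{1+\tilde\xi_j}\le\tr C_j+\E(1-|u_j|^2)\tilde\xi_j .
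\]
Here $\E(1-|u_j|^2)\xi_j\le0$, because $u_j$ is independent of $G_j$ and $\E G_j\preceq I$. By \eqref{eq:B}, $\tilde\xi_j\ge\xi_j$ and $\E_j(\tilde\xi_j-\xi_j)\le2d_j$. Hence the left side of \eqref{eq:goal} is at most $2\E\tr Y\widehat G+2\sum_j\E d_j$. By \eqref{eq:Y} and \eqref{eq:d}, this proves \eqref{eq:main}.

\medskip\noindent(f) \emph{Almost sure convergence.} Return to the original vectors. Let $Z=\tr S(S+tI)^{-1}\le p$, and let $Z^{(j)}$ be the same quantity computed without column $j$. By the Sherman--Morrison formula,
\[
0\le Z-Z^{(j)}\le y_j^*(S+tI)^{-1}y_j\le1,\qquad\text{so}\qquad\sum_j(Z-Z^{(j)})\le Z.
\]
Any function of independent variables with these self-bounding properties satisfies
\begin{equation}\label{eq:conc}
\P(|Z-\E Z|\ge s)\le2\exp\Bigl(-\frac{s^2}{2\E Z+2s/3}\Bigr);
\end{equation}
see \cite[Theorem 6.12]{BLM}. Take $s=\eps p$ and apply the Borel--Cantelli lemma. Under Assumption~\ref{as:1} we obtain, with probability one, $\int(\lambda+t)^{-1}d(\mu_{S_n}-\mu_n^\circ)\to0$ for all rational $t>0$. These integrals determine a finite measure on $[0,\infty)$, and vague convergence follows. \qed

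\subsection{Proof of Theorem \ref{thm:2}}

By rescaling the columns we may take $t=1$. Fix $\eps\in(0,1)$, and put
\[
\theta=1-\eps,\qquad v_j=\sqrt\theta\,u_j,\qquad \tilde y_j=\frac{v_j}{\sqrt{1-|v_j|^2}},\qquad h(x)=x-\log(1+x)\ge0 .
\]

\medskip\noindent(a) \emph{An interpolation formula.} For $s\in[0,1]$, let $b_j$ be i.i.d.\ Bernoulli variables of mean $s$, independent of the columns. Put
\[
H_s=I-s\theta\sum_jC_j+\sum_jb_j\tilde y_j\tilde y_j^*\succeq(1-s\theta)I .
\]
In this proof $G=H_s^{-1}$, $G_j=(H_s-b_j\tilde y_j\tilde y_j^*)^{-1}$ and $\xi_j=v_j^*(G_j-I)v_j$. Then $1+\tilde y_j^*G_j\tilde y_j=(1+\xi_j)/(1-|v_j|^2)$ and $\theta\,\E\tr C_jG_j=\E(|v_j|^2+\xi_j)$. Hence
\begin{align*}
\frac d{ds}\E\log\det H_s&=\sum_j\E\bigl[\log(1+\tilde y_j^*G_j\tilde y_j)-\theta\tr C_jG\bigr]\\
&=\sum_j\E h(-|v_j|^2)-\sum_j\E h(\xi_j)+\theta\sum_j\E\tr C_j(G_j-G).
\end{align*}
We have $G_j-G\preceq G_j\tilde y_j\tilde y_j^*G_j$, $\E\tilde y_j\tilde y_j^*\preceq C_j/\eps$ and $\|G_j\|\le1/\eps$. So the last sum is at most $\eps^{-3}p\gamma_n=o(p)$.

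\medskip\noindent(b) \emph{A lower bound for the remainder.} Suppose that some $k\ne j$ has $b_k=1$ and $|v_j^*v_k|^2\ge2s$. Then
\[
G_j\preceq(1-s)^{-1}(I+\tilde y_k\tilde y_k^*)^{-1}=(1-s)^{-1}(I-v_kv_k^*).
\]
This gives $\xi_j\le-s$, and so $h(\xi_j)\ge s^2/2$.

Let $\pi_j=\sum_{k\ne j}\P(|v_j^*v_k|^2\ge2s\mid v_j)$. By \eqref{eq:iso} and Markov's inequality, $s\pi_j\le1/2$. So, given $v_j$, such an index $k$ exists with probability at least $1-e^{-s\pi_j}\ge s\pi_j/2$. Therefore
\[
\int_0^1\sum_j\E h(\xi_j)\,ds\ge\frac14\sum_{j\ne k}\int_0^1s^3\,\P(|v_j^*v_k|^2\ge2s)\,ds=2^{-8}\theta^8\sum_{j\ne k}\E|u_j^*u_k|^8 .
\]
The corresponding sum of second powers is at most $p$, and the sum of fourth powers is at least $p(\kappa_n-\gamma_n)$. By H\"older's inequality, the sum of eighth powers is at least $p\kappa_n^3-o(p)$. Integrating the formula in (a), we get
\begin{equation}\label{eq:sum}
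\E\log\det H_1+2^{-8}\theta^8p\kappa_n^3\le\sum_j\E h(-|v_j|^2)+o(p).
\end{equation}
We subtract $\log\det M_\theta$ from both sides, where $M_\theta=I-\theta\sum_jC_j=\eps I+\theta Q_1$, and identify the two limits.

\medskip\noindent(c) \emph{The right side.} Let $a_j=y_j^*Q_1y_j$ and, for $T\ge1$, let $a_{j,T}=y_j^*Q_Ty_j$. By \eqref{eq:om},
\[
\Lambda:=\sum_j\E h(-|v_j|^2)-\log\det M_\theta=\sum_j\E\log\frac{1+a_j}{1+\eps a_j}-\theta\omega_1-\log\det M_\theta .
\]
Subtracting \eqref{eq:log} gives
\[
\Lambda-p\int\log\frac{1+\lambda}{1+\lambda/T}\,d\mu_n^\circ
=\eps\omega_1-\omega_T+\sum_j\E\log\frac{1+a_{j,T}}{1+\eps a_j}+\log\frac{\det(Q_1M_\theta^{-1})}{\det(TQ_T)} .
\]
We have $a_j\ge a_{j,T}$ and $\log\frac{1+a}{1+\eps a}\le\frac a{\eps(1+a)}$. So the sum is at most $\omega_T/\eps$.

Next, $Q_1\preceq TQ_T\preceq I$ and $x/(\eps+\theta x)$ is increasing. So the last term is at most $-\log\det(\eps I+\theta TQ_T)\le\omega_T/\eps$.

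Finally $\omega_T/p\to\int\frac\lambda{\lambda+T}\,d\mu^\circ$, which vanishes as $T\to\infty$. Letting $n\to\infty$ and then $T\to\infty$, we obtain
\begin{equation}\label{eq:right}
\limsup_{n\to\infty}\Lambda/p\le\LL_1(\mu^\circ)+\eps .
\end{equation}

\medskip\noindent(d) \emph{The left side.} We have $\det H_1/\det M_\theta=\det(I+N^{1/2}S_\theta N^{1/2})$, where
\[
N=Q_1M_\theta^{-1},\qquad S_\theta=\sum_j\frac{\theta\,y_jy_j^*}{1+\eps a_j}.
\]
Take $T=\eps^{-1/2}$. By \eqref{eq:om}, at most $2\omega_T$ eigenvalues of $TQ_T$ are below $1/2$. Since $Q_1\succeq Q_T$, at most $2\omega_T$ eigenvalues of $N$ are below $(1+2\sqrt\eps)^{-1}$. Also $a_j>T$ implies $a_{j,T}>1$. By \eqref{eq:om}, the expected number of such $j$ is at most $2\omega_T$.

List eigenvalues in decreasing order. By interlacing,
\[
\lambda_k(N^{1/2}S_\theta N^{1/2})\ge\beta\lambda_{k+r}(S),\qquad\beta=\theta(1+2\sqrt\eps)^{-2},
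\]
for a random integer $r$ with $\E r\le4\omega_T$. So, for every $K>0$,
\[
\E\log\det H_1-\log\det M_\theta\ge p\,\E\int\log\bigl(1+\beta\min(\lambda,K)\bigr)\,d\mu_{S_n}-4\omega_T\log(1+K).
\]
Combine this with \eqref{eq:sum} and \eqref{eq:right}. Divide by $p$, and let $n\to\infty$, then $\eps\to0$, then $K\to\infty$. This gives \eqref{eq:gap}. \qed

\subsection{Proof of Theorem \ref{thm:3}}

By Lemma~\ref{lem:log}, the measures $\mu_n^\circ$ and $\mu_n^\Sigma$ have bounded first moments. At $t=1$ we have $\tr C_j^2\le\|C_j\|\le\|\E x_jx_j^*\|/n$, so the columns are negligible. Fix $t$, and put $q_j=y_j^*R_ty_j$ and $r_j=\tr\Sigma_jR_t/n$. By Assumption~\ref{as:2},
\[
\max_jr_j=O(1),\qquad\sum_j|\E q_j-r_j|=o(n).
\]
Condition \eqref{eq:C1} says that $\sum_j\E|q_j-r_j|=o(n)$.

\medskip\noindent(a) \emph{Sufficiency.} Apply Lemma~\ref{lem:stab} to equation \eqref{eq:Q} with $R=R_t$. Since $|y_j^*Ay_j|\le q_j$ and $\|A\|\le1/t$,
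\begin{align*}
t\|R_t-Q_t\|_1&\le\sum_j\Bigl[\E\frac{y_j^*Ay_j}{1+q_j}-\frac{\tr A\Sigma_j/n}{1+r_j}\Bigr]\\
&\le\sum_j\Bigl[\E|q_j-r_j|+\frac{\|\E x_jx_j^*-\Sigma_j\|_1}{nt}\Bigr]=o(n).
\end{align*}
Thus $\mu_n^\circ-\mu_n^\Sigma\to0$ vaguely. Theorem~\ref{thm:1} and tightness give the conclusion.

\medskip\noindent(b) \emph{Necessity.} It is enough to argue along a subsequence on which $\mu_n^\Sigma\to\mu$ and $\mu_n^\circ\to\mu^\circ$. Then $\mu_{S_n}\to\mu$. The values of $\LL_t$ at $\mu_n^\Sigma$ and $\mu_n^\circ$ converge to the finite limits $\LL_t(\mu)$ and $\LL_t(\mu^\circ)$.

The matrix $R_t$ is the minimizer in \eqref{eq:var} for $\mu_n^\Sigma$, and it is a competitor for $\mu_n^\circ$. Hence
\[
p\LL_t(\mu_n^\Sigma)-p\LL_t(\mu_n^\circ)\ge\sum_j\bigl[\log(1+r_j)-\E\log(1+q_j)\bigr]\ge\frac12\sum_je_j^2-o(n),
\]
where $e_j=\E|q_j-\E q_j|/(1+\E q_j)\le2$. The second step is Pinsker's inequality $-\E\log W\ge\frac12(\E|W-1|)^2$, valid for $W>0$ with $\E W=1$. We apply it to $W=(1+q_j)/(1+\E q_j)$.

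On the other hand, Theorem~\ref{thm:2} gives $\LL_t(\mu)-\LL_t(\mu^\circ)\le-2^{-8}\limsup\kappa_n(t)^3$. So $\kappa_n(t)\to0$ and $\sum_je_j=o(n)$. Since $\E|q_j-r_j|\le(1+r_j)e_j+3|\E q_j-r_j|$, condition \eqref{eq:C1} follows.

\medskip\noindent(c) \emph{The explicit condition.} Suppose that $\Sigma_j=\E x_jx_j^*\preceq KI$. Then $Q_1$ and $R_1$ lie between $(1+K)^{-1}I$ and $I$. Put $\hat y_j=y_j/\sqrt{1+|y_j|^2}$. By the observation following \eqref{eq:ten}, Assumption~\ref{as:1} is equivalent to $\sum_{j,k}\E|\hat y_j^*\hat y_k'|^4=o(n)$.

The diagonal terms of this sum total $O(1)$. Moreover $|\hat y_j^*\hat y_k'|\le1$ and $\sum_{j,k}\E|\hat y_j^*\hat y_k'|^2\le K^2p$. So Assumption~\ref{as:1} is equivalent to
\begin{equation}\label{eq:hat}
\sum_{j\ne k}\P(|\hat y_j^*\hat y_k|>\eps)=o(n)\qquad\text{for every }\eps>0 .
\end{equation}
Clearly \eqref{eq:C2} implies \eqref{eq:hat}.

Conversely, assume \eqref{eq:hat} and \eqref{eq:C1}. At $t=1$ we have $|y_j|^2\le(1+K)q_j$. So \eqref{eq:C1} gives a constant $L$ with $\sum_j\E|y_j|^2\one_{|y_j|>L}=o(n)$. Since $\sum_{k\ne j}\P(|y_j^*y_k|>\eps\mid y_j)\le K|y_j|^2/\eps^2$, the pairs containing a vector longer than $L$ contribute $o(1)$ to \eqref{eq:C2}. The other pairs are controlled by \eqref{eq:hat}, with $\eps/(1+L^2)$ in place of $\eps$. \qed

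\subsection{Proof of Proposition \ref{prop:sharp}}

\noindent(a) \emph{Part (1).} For prime $p$ there are $p$ orthonormal bases of $\C^p$ such that vectors from different bases have inner product of modulus $p^{-1/2}$ \cite{WF}. Let $y_1,\ldots,y_{p^2}$ be their elements divided by $\sqrt p$. Then $S=I$, and $\kappa_n(1)\le2p^{-3}$ by Remark~\ref{rem:1}.

Also $Q_1=qI$ with $q^{-1}=1+(1+q/p)^{-1}$. So $1/2\le q\le1$ and $2q-1=q^2/(p+q)\ge1/(8p)$. The left side of \eqref{eq:main} at $t=1$ equals $q-1/2$, which is at least $1/(16p)$.

\medskip\noindent(b) \emph{Blocks.} A \emph{Poisson block} consists of a positive diagonal $d\times d$ matrix $D$ and a finite measure $\sigma$ on $\C^d$ with bounded support. Let $\mu$ be the expected ESD of $D+\sum_yyy^*$, where $y$ runs over a Poisson process of intensity $\sigma$. Let $\mu^\circ$ be the measure attached to the equation
\[
Q^{-1}=tI+D+\int\frac{yy^*}{1+y^*Qy}\,\sigma(dy).
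\]
Its solution is unique, by the proof of Lemma~\ref{lem:stab}.

Such a block is a limit of families of independent vectors. Take $m$ copies of each vector $(D_{ll}/m)^{1/2}e_l$, together with $m$ independent vectors of law $\sigma/m+(1-\sigma(\C^d)/m)\delta_0$. As $m\to\infty$, the expected ESD tends to $\mu$, the measure given by \eqref{eq:Q} tends to $\mu^\circ$, and $\gamma=O(1/m)$. We also use the \emph{deterministic block}, which consists of the single vector $1\in\C$.

To a block, or a mixture of blocks, associate the function
\[
F(x)=\mu^\circ(e^x,\infty)-\mu(e^x,\infty).
\]
Then $\int F=\int\log\lambda\,d(\mu^\circ-\mu)$ when both integrals are finite. Dilating a block translates $F$.

If independent blocks are placed on orthogonal subspaces, then $\E\mu_S$, $\mu^\circ$, $\kappa$ and $\gamma$ are averaged, with weights proportional to dimension. Given a mixture of dilated blocks, approximate it by finite mixtures and take many copies of each, refining the approximation slowly as $n\to\infty$. This gives an array for which $\mu_n^\circ$ and, by \eqref{eq:conc}, $\mu_{S_n}$ converge to the corresponding mixtures. The array is negligible if only Poisson blocks are used.

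Let $F_2$ belong to the Poisson block with $d=1$, $D=b$ and $\sigma=\delta_1$. Its measures $\mu$ and $\mu^\circ$ are the Poisson and Mar\v{c}enko--Pastur laws of parameter one, shifted by $b$. The first has an atom at $b$, while $\log\lambda$ is integrable for the Mar\v{c}enko--Pastur law. So $\int F_2>0$ for small $b$. Every dilate of this block has $\kappa>0$. Hence Assumption~\ref{as:1} fails whenever these dilates have positive weight.

\medskip\noindent(c) \emph{Cancellation.} Let $0<a\le1$. Suppose that $\int F_1<0<\int F_2$ and that $\int(1+|x|^a)|F_i|<\infty$ for $i=1,2$. We claim that there are positive functions $\rho_1,\rho_2$ with $\int(1+|x|^a)\rho_i<\infty$ and
\[
\rho_1*F_1+\rho_2*F_2=0.
\]
Normalize so that $-\int F_1=\int F_2=1$. Let $f_1$ and $f_2$ be the restrictions of $-F_1$ and $F_2$ to a bounded interval. Choose the interval so large that $r=|F_1+f_1|+|F_2-f_2|$ has integral less than $1/4$. For small $\eta>0$, the function $\psi(x)=e^{-\eta|x|}$ satisfies $\psi*f_i\ge\psi/2$.

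Put $\varphi=\psi*\sum_{k\ge0}(3r)^{*k}$. Then $\varphi*f_i\ge\varphi/2$ and $\varphi*r\le\varphi/3$. So $\rho_1=\varphi*F_2$ and $\rho_2=-\varphi*F_1$ are at least $\varphi/6$, and they satisfy the identity. The moment bound follows from the subadditivity of $|x|^a$.

Mixing dilates with weights proportional to $\rho_1$ and $\rho_2$ makes the two limits equal. For part (2), take $a=1$ and let $F_1$ belong to the deterministic block. There $\mu=\delta_1$ and $\mu^\circ$ is the Mar\v{c}enko--Pastur law, so $\int F_1<0$ by Jensen's inequality. Both $F_1$ and $F_2$ decay exponentially. This proves part (2).

\medskip\noindent(d) \emph{Part (3).} By (c), it suffices to find a mixture of Poisson blocks with
\[
\int F_1<0,\qquad\int(1+|x|^a)|F_1|<\infty,\qquad\int\log^a(1+\lambda)\,d\mu<\infty.
\]
Fix $s\in(0,1)$; the constants below may depend on $s$. For $\tau\ge1$ let $\beta=e^\tau$ and $D=\operatorname{diag}(1,\beta)$. Let $\sigma$ be $s$ times the law of $(\beta^{1/2}e^{i\vartheta},\beta)$, with $\vartheta$ uniform on $[0,2\pi]$.

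Suppose that the Poisson process has $k$ points, and let $\varrho=|\sum_{l\le k}e^{i\vartheta_l}|$. The random matrix has trace $(1+\beta)(1+k\beta)$ and determinant $\beta(1+\beta(k+\varrho))(1+\beta(k-\varrho))$. For $k\ge2$ we have $k-\varrho\ge2-|e^{i\vartheta_1}+e^{i\vartheta_2}|$, and the logarithm of the right side is integrable. So, up to errors of bounded mean, the logarithms of the two eigenvalues are
\[
(0,\tau)\ \text{ if }k=0,\qquad(0,2\tau)\ \text{ if }k=1,\qquad(\tau,2\tau)\ \text{ if }k\ge2 .
\]

For $\mu^\circ$, the equation gives $(1-s)(tI+D)^{-1}\preceq Q_t\preceq(tI+D)^{-1}$. Hence $1+y^*Q_ty$ is comparable to $(t+\beta^2)/(t+\beta)$ on the support of $\sigma$. By \eqref{eq:var}, in the limit $m\to\infty$,
\[
2\int\log(e^x+\lambda)\,d\mu^\circ=\max(x,0)+(1-s)\max(x,\tau)+s\max(x,2\tau)+O(1),
\]
uniformly in $x$ and $\tau$. On each of the four intervals where the main term is affine, the error is convex and bounded. So its derivative has $L^1$ norm $O(1)$. Half the derivative of the left side is the distribution function of $\log\lambda$ plus an independent logistic variable. Thus the law of $\log\lambda$ under $\mu^\circ$ is within Wasserstein distance $O(1)$ of $\frac12(\delta_0+(1-s)\delta_\tau+s\delta_{2\tau})$.

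Put $\pi_1=\P(k\ge2)$ and $\pi_2=s-\P(k\ge1)=\E(k-1)^+$. We have shown that the function $F^{(\tau)}$ of this block satisfies
\[
2F^{(\tau)}=-\pi_1\one_{(0,\tau)}+\pi_2\one_{(\tau,2\tau)}+e_\tau,\qquad\int|e_\tau|=O(1).
\]
Under both $\mu$ and $\mu^\circ$, the mean of $\lambda^{-1}$ is at most $1$ and the mean of $\lambda$ is $O(\beta^2)$. So $e_\tau$ decays exponentially outside $[0,2\tau]$, and $\int|x|^a|e_\tau|=O(\tau^a)$.

Define $\alpha$ by $2^\alpha=1+\pi_1/\pi_2$. Since $\pi_1/\pi_2\to1$ as $s\to0$, we can fix $s$ with $\alpha>a$. Let $\tau$ be random with $\P(\tau>x)=(\tau_0/x)^\alpha$ for $x\ge\tau_0$, and put $F_1=\E F^{(\tau)}$. At $x>0$, the mean of the main term is
\[
\pi_2\bigl[\P(\tau>x/2)-2^\alpha\P(\tau>x)\bigr].
\]
This equals $-\pi_1$ on $(0,\tau_0)$, is non-positive on $[\tau_0,2\tau_0]$, and vanishes beyond $2\tau_0$. Hence $2\int F_1\le-\pi_1\tau_0+O(1)$, which is negative for large $\tau_0$. The two moment conditions hold because $\E\tau^a<\infty$. \qed

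\end{document}
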